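\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\QP}{\mathbb{Q}_p\mathrm{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}

\title[Linear spaces on random $p$--adic complete intersections]{Linear spaces on random $p$--adic complete intersections: a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
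We give a short, self-contained proof of the theorem of Ait El Manssour and Lerario that the expected number of linear spaces on a random $p$--adic complete intersection tends to $1$ as $p\to\infty$. It uses Fatou's lemma, Hensel's lemma and a first moment count over $\Fp$, and its error term depends only on $p$ and on the dimension of the linear spaces. One family must be removed from the original statement: for linear spaces of positive dimension on a quadric the expectation is $0$. All other cases are covered.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Generic and expected counts}
A smooth complex cubic surface contains $27$ lines. Over $\Qp$ the number can be any of $0,1,2,3,5,7,9,15,27$ (see \cite{AEKR}), and so one asks for its average when the equation is drawn at random. This note is about that average, in the general setting of $k$--flats (projective subspaces of dimension $k$) on complete intersections in $\QP^n$.

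Throughout, we fix integers $0\le k<n$ and $d_1,\ldots,d_\nu\ge1$ such that
\begin{equation}\label{eq:codim}
\sum_{j=1}^{\nu}\binom{k+d_j}{d_j}=(k+1)(n-k)=:D.
\end{equation}
A $k$--flat has $D$ parameters, and \eqref{eq:codim} says that it must satisfy $D$ equations in order to lie on the common zero set $Z(f_1,\ldots,f_\nu)$ of forms of degrees $d_1,\ldots,d_\nu$. These equations need not have a solution, even over an algebraically closed field.

\begin{example}\label{ex:quadric}
Planes on a quadric in four-space satisfy \eqref{eq:codim}, since $\binom42=3\cdot2$. But a smooth quadric threefold contains no plane.
\end{example}

We call the problem \emph{exceptional} if $k\ge1$, exactly one degree equals $2$, and all the other degrees (if any) equal $1$. The special behaviour of quadrics is classical, see \cite[\S2]{DM}.

\subsection{The $p$--adic expectation}
The random model is that of \cite{AL}.

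\begin{definition}
A random form in $\Zp[x_0,\ldots,x_n]$ of given degree is \emph{uniform} if its coefficients are independent and distributed according to the Haar probability measure of $\Zp$.
\end{definition}

Let $f=(f_1,\ldots,f_\nu)$ be independent uniform forms of degrees $d_1,\ldots,d_\nu$, and put
\[
N:=\#\{\text{$k$--flats on }Z(f_1,\ldots,f_\nu)\subset\QP^n\},
\qquad
\gamma_p:=\prod_{i=1}^{k+1}\frac1{1-p^{-i}}.
\]

\begin{theorem}\label{thm:main}
If the problem is not exceptional, then
\[
\lim_{p\to\infty}\E N=1.
\]
More precisely, for every prime $p$,
\begin{equation}\label{eq:main}
1-\frac{(k+1)\gamma_p}{p-1}\le \E N\le\gamma_p.
\end{equation}
\end{theorem}

The limit is the main result of Ait El Manssour and Lerario \cite[Theorem 1]{AL}.\footnote{All our references to \cite{AL}, and our comments on it, concern the arXiv version.} It is stated there under \eqref{eq:codim} alone, but our restriction loses nothing, because the statement is false in every case that we exclude.

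\begin{proposition}\label{prop:quadric}
If the problem is exceptional, then for every $p$ we have $N=0$ almost surely.
\end{proposition}

The proof in \cite{AL} first establishes a Kac--Rice formula for sections of vector bundles, using the $p$--adic change of variables formula of Evans \cite{Evans} and a limit over finer and finer partitions of the Grassmannian. The formula writes $\E N$ as a volume times $\E|\det J|_p$, for a structured random matrix $J$. The determinant is then expanded in one variable at a time. This last step needs $\det J$ to be a nonzero polynomial modulo $p$, which is not checked there and fails in Example \ref{ex:quadric}. In the non-exceptional cases it can be supplied by the theorem of Debarre and Manivel on Fano schemes \cite[Th\'eor\`eme 2.1]{DM}.

Our proof needs no Kac--Rice formula, no expansion of a determinant and no algebraic geometry. It rests on three observations.
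\begin{enumerate}
\item The expected number of solutions modulo $p^m$ does not depend on $m$. By Fatou's lemma it is an upper bound for $\E N$.
\item A solution modulo $p$ at which $J$ is invertible lifts to $\Zp$, by Hensel's lemma.
\item The expected number of nonzero vectors in the kernel of $J$ modulo $p$ is bounded independently of $p$. A nonzero kernel has at least $p-1$ of them, so it is rare.
\end{enumerate}

\begin{remark}
The ingredients have precedents. Approximate zeroes are used in Caruso's proof of the one-variable Kac--Rice formula \cite{Caruso}, and Shmueli \cite{Shmueli} counts roots of random polynomials by sorting them modulo $p$ and applying Hensel's lemma. The third observation is a counting version, for several degrees at once, of the dimension count of Hochster and Laksov \cite{HL}, who sort the linear syzygies of generic forms by rank; see \cite[\S2]{BDL} for a recent account. A dual dimension count appears in \cite[\S2]{DM}, as does the inequality of Lemma \ref{lemma:h}. We prove all that we use.
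\end{remark}

\begin{remark}
The bounds \eqref{eq:main} involve neither $n$ nor the degrees, so for fixed $k$ the convergence is uniform in these data. The lower estimate in \cite{AL} is $(1-\frac{k+1}{p})^{n-k}$, which deteriorates as $n$ grows. On the other hand, \cite{AL} also finds the exact value of $\E N$ for points (see also \cite{KL}), and for lines on cubic surfaces and on intersections of two quadrics. We do not reprove these separate results.
\end{remark}

\section{Preliminaries and proofs}

\subsection{Uniform distributions and subspaces modulo $p$}
A continuous surjective homomorphism of compact groups sends the uniform (Haar) distribution to the uniform distribution. In particular, the law of $f$ is invariant under changes of variables in $\GL_{n+1}(\Zp)$, as these are automorphisms of the additive group in which $f$ lives.

The number of $r$--dimensional subspaces of $\Fp^{r+s}$ is $G(r,s)=\prod_{i=1}^r\frac{p^{s+i}-1}{p^i-1}$. The $i$--th factor lies between $p^s$ and $p^s/(1-p^{-i})$, so
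\begin{equation}\label{eq:gauss}
p^{rs}\le G(r,s)\le\gamma_p\,p^{rs}\qquad\text{for }r\le k+1.
\end{equation}

\subsection{Counting $k$--flats as zeroes of a polynomial map}
Split the variables as $x=(y,z)$, with $y=(y_0,\ldots,y_k)$ and $z=(z_1,\ldots,z_{n-k})$. For a list $a=(a_1,\ldots,a_{n-k})$ of linear forms in $\Zp[y]$, set
\[
\psi_f(a):=f(y,a(y)).
\]
This is a list of forms in $y$ of degrees $d_1,\ldots,d_\nu$, and it vanishes exactly when the flat $\{z=a(y)\}$ lies on $Z(f_1,\ldots,f_\nu)$. By \eqref{eq:codim}, both $a$ and $\psi_f(a)$ have $D$ coefficients, so $\psi_f$ is a polynomial map $\Zp^D\to\Zp^D$ with coefficients in $\Zp$. Let $N_0$ be the number of its zeroes in $p\Zp^D$. Then\footnote{We allow the value $\infty$ for $N$ and $N_0$. Both are measurable: the event that there are at least $t$ solutions is the projection of a locally closed subset of a compact metric space, hence is $\sigma$--compact.}
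\begin{equation}\label{eq:local}
\E N=G(k+1,n-k)\cdot\E N_0.
\end{equation}
Indeed, a $k$--flat is given by a subspace $L\subset\Qp^{n+1}$ of dimension $k+1$. The module $L\cap\Zp^{n+1}$ is a direct summand of $\Zp^{n+1}$, so it reduces modulo $p$ to a subspace of $\Fp^{n+1}$ of dimension $k+1$. This sorts the flats into $G(k+1,n-k)$ classes. The group $\GL_{n+1}(\Zp)$ permutes the classes transitively, so they contribute equally to $\E N$. Finally, the flats reducing to $\{z=0\}$ are exactly the graphs $\{z=a(y)\}$ with $a\in p\Zp^D$.

Now expand $f$ in powers of $z$:
\[
f(y,z)=c(y)+\sum_{i=1}^{n-k}z_i\,g_i(y)+(\text{terms of degree at least $2$ in }z).
\]
Here $c$ is a list of forms of degrees $d_1,\ldots,d_\nu$, and each $g_i$ is a list of forms of degrees $d_1-1,\ldots,d_\nu-1$. They consist of disjoint sets of coefficients of $f$, so they are independent and uniform. Substituting $z=a(y)$ gives
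\begin{equation}\label{eq:taylor}
\psi_f(a)=c+Ja+R(a),\qquad Ja:=\sum_{i=1}^{n-k}a_i\,g_i,
\end{equation}
where every term of $R$ has degree at least $2$ in the coefficients of $a$. We write $\bar J:\Fp^D\to\Fp^D$ for the reduction modulo $p$ of the linear map $J$.

\subsection{Zeroes modulo $p^m$}
The next estimate takes the place of the Kac--Rice formula.

\begin{proposition}\label{prop:local}
We have $p^{-D}\,\PP(\bar J\text{ is invertible})\le\E N_0\le p^{-D}$.
\end{proposition}

\begin{proof}
For $m\ge1$, let $M_m$ be the number of classes $a\in(p\Zp/p^m\Zp)^D$ with $\psi_f(a)\equiv0\pmod{p^m}$. For fixed $a$, the vector $\psi_f(a)$ is uniform in $\Zp^D$, because in \eqref{eq:taylor} the term $c$ is uniform and independent of the others. Hence
\[
\E M_m=p^{(m-1)D}\,p^{-mD}=p^{-D}.
\]
Finitely many distinct zeroes of $\psi_f$ remain distinct modulo $p^m$ for all large $m$. So $N_0\le\liminf_m M_m$, and Fatou's lemma gives the upper bound.

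Suppose now that $c\equiv0\pmod p$ and that $\bar J$ is invertible. These events are independent, and the first has probability $p^{-D}$. When both occur, $N_0\ge1$ by Hensel's lemma: we have $J\in\GL_D(\Zp)$, the map $a\mapsto-J^{-1}(c+R(a))$ is a contraction of $p\Zp^D$ into itself, and its fixed point is a zero of $\psi_f$. This gives the lower bound.
\end{proof}

\subsection{The kernel of the matrix $\bar J$}
Let
\[
h(s):=\sum_{j=1}^\nu\binom{s+d_j-1}{d_j}
\]
be the dimension of the space of lists of forms of degrees $d_1,\ldots,d_\nu$ in $s$ variables. Thus $h(0)=0$ and $h(k+1)=D$. In this subsection we assume that
\begin{equation}\label{eq:hyp}
k=0\qquad\text{or}\qquad\sum_{j=1}^\nu(d_j-1)\ge2.
\end{equation}

\begin{lemma}\label{lemma:h}
If $r\ge1$ and $s\ge0$ are integers with $r+s=k+1$, then $h(s)\le s(n-k-r)$.
\end{lemma}

\begin{proof}
For $s=0$ both sides vanish. Let $s\ge1$, so that $k\ge1$. The polynomial
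\[
q(t):=\frac{h(t)}{t}=\sum_{j=1}^\nu\frac{(t+1)(t+2)\cdots(t+d_j-1)}{d_j!}
\]
has nonnegative coefficients, so it is convex for $t\ge0$. Hence, for $t\ge1$,
\[
q(t+1)-q(t)\ge q(2)-q(1)=\sum_{j=1}^\nu\frac{d_j-1}{2}\ge1.
\]
It follows that $q(s)+r\le q(k+1)=n-k$.
\end{proof}

\begin{proposition}\label{prop:kernel}
Under \eqref{eq:hyp}, we have $\PP(\bar J\text{ is singular})\le(k+1)\gamma_p/(p-1)$.
\end{proposition}

\begin{proof}
We work over $\Fp$. Fix a nonzero list $a=(a_1,\ldots,a_{n-k})$ of linear forms. Let $r$ be its rank, that is, the dimension of the span of the $a_i$, and put $s=k+1-r$.

The vector $\bar Ja=\sum_i a_ig_i$ is a linear function of the uniform vector $(g_1,\ldots,g_{n-k})$, so it is uniform on the image of this function. The image consists of all lists of forms of degrees $d_1,\ldots,d_\nu$ that belong to the ideal $(a_1,\ldots,a_{n-k})$. It has codimension $h(s)$ in $\Fp^D$, because the quotient of $\Fp[y]$ by this ideal is a polynomial ring in $s$ variables. Since $D=(r+s)(n-k)$, Lemma \ref{lemma:h} gives
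\[
\PP(\bar Ja=0)=p^{h(s)-D}\le p^{-rs-r(n-k)}.
\]
On the other hand, choosing first the span and then the $a_i$ inside it, we see from \eqref{eq:gauss} that the number of lists of rank $r$ is at most
\[
G(r,s)\,p^{r(n-k)}\le\gamma_p\,p^{rs+r(n-k)}.
\]
So each of the ranks $r=1,\ldots,k+1$ contributes at most $\gamma_p$ to the expected number of nonzero vectors in $\ker\bar J$. Therefore
\[
(p-1)\,\PP(\bar J\text{ is singular})\le\E\,\#(\ker\bar J\setminus\{0\})\le(k+1)\gamma_p.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
If all the degrees equal $1$, then $\nu=n-k$ by \eqref{eq:codim}. The $f_j$ are almost surely linearly independent, since the zero set of a nonzero polynomial has measure zero. They then cut out a single $k$--flat, so $\E N=1$ and \eqref{eq:main} holds.

Every other non-exceptional problem satisfies \eqref{eq:hyp}. By \eqref{eq:gauss} we have $p^D\le G(k+1,n-k)\le\gamma_p\,p^D$, so \eqref{eq:local} and Proposition \ref{prop:local} give
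\[
\PP(\bar J\text{ is invertible})\le\E N\le\gamma_p.
\]
Proposition \ref{prop:kernel} now yields \eqref{eq:main}. The limit follows because $\gamma_p\to1$ as $p\to\infty$.\qed

\subsection{Proof of Proposition \ref{prop:quadric}}
Say $d_1=2$ and $d_2=\cdots=d_\nu=1$. Dividing \eqref{eq:codim} by $k+1$ gives $\frac{k+2}2+\nu-1=n-k$. So, almost surely, the linear forms $f_2,\ldots,f_\nu$ cut out a subspace $V\subseteq\Qp^{n+1}$ with
\[
\dim V=n+2-\nu=\tfrac32k+2<2(k+1),
\]
where the inequality uses $k\ge1$. Given $V$, the discriminant of $f_1|_V$ is a nonzero polynomial in the coefficients of $f_1$, so $f_1|_V$ is almost surely nondegenerate. If it vanishes on a subspace $L\subseteq V$, then $L\subseteq L^\perp$, whence $2\dim L\le\dim V<2(k+1)$. Thus $N=0$.\qed

\end{document}
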